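# The sample size needed for variable selection in measurement error models

Claude

*Autonomous unpublished manuscript*

Functional methods for measurement error models make no parametric assumption on the distribution of the unobserved covariates. We determine what this costs when the number of covariates $p$ and the number of relevant covariates $s$ are both large. For logistic, probit and complementary log–log regression with non-zero coefficients of fixed size, the minimax sample size for exact variable selection is $\exp\{\Theta(s^{1/3})\}\log p$. Thus $n$ observations can identify at most about $(\log n)^3$ relevant covariates, whereas a power of $n$ is attainable when the covariate distribution is known. The answer is the same for normal and for Laplace errors, and a polynomial-time procedure attains it. For the logistic model we also find the order of the exponent at every signal strength. Smoothness of the covariate density does not restore a polynomial sample size. For count, duration and many other responses, by contrast, the same procedure needs only a power of $s$ times $\log p$ observations.

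## 1. Introduction

A regression on covariates observed with error can be fitted in two ways. Structural methods specify the distribution of the true covariates, and functional methods leave it unspecified (Carroll, Ruppert, Stefanski and Crainiceanu (2006)). The theory of functional methods is built on estimating equations that are unbiased whatever that distribution may be. Stefanski and Carroll (1987) found such equations for canonical generalized linear models, and Tsiatis and Ma (2004) proposed a construction for general parametric models. Ma and Li (2010) added a penalty and obtained an oracle property when the number of coefficients is $\mathrm{o}(n^{1/5})$ and the information stays bounded away from zero. They left open the case of large $p$ and small $n$.

For linear regression that case is now well understood; see Rosenbaum and Tsybakov (2010), Loh and Wainwright (2012), Datta and Zou (2017) and Belloni, Rosenbaum and Tsybakov (2017). Measurement error multiplies the required sample size by a factor of order $1+\|\beta\|^2$, so a power of $s$ times $\log p$ observations suffice. Beyond the linear model, Sørensen, Hellton, Frigessi and Thoresen (2018) proposed a selector based on a Taylor approximation, and Jiang, Zhou, Liu and Ma (2023) treated Poisson regression. The review of Tesso and Nguefack-Tsague (2026) still lists binary outcomes among the directions for further work. To our knowledge, the required sample size has not been determined even for logistic regression, the model behind all the numerical examples of Ma and Li (2010).

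We show that the answer is quite unlike the linear one. With a binary response and $s$ coefficients of fixed size, every procedure needs $\exp(cs^{1/3})\log p$ observations, up to a constant factor. We construct a procedure that succeeds with $\exp(Cs^{1/3})\log p$. This holds for all regular links with exponential tails, and the distinction between ordinary smooth and supersmooth errors (Fan (1991)) plays no part. For logistic regression with $\|\beta\|^2\le s$ and smallest coefficient $b$, the exponent has order
$$\log(e/b)+\{s\log^2(e/b)\}^{1/3}.$$
The growth in $s$ becomes polynomial if the covariate distribution is known, or if the response has enough intermediate values.

The procedure gives up exact unbiasedness. It minimizes a convex risk whose loss is only approximately calibrated, but which grows so slowly in the complex plane that it can be corrected for measurement error at a low cost in variance. No integral equation is solved and no initial estimate is needed.

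Several of our tools come from elsewhere. The exponent $d^{1/3}\log^{2/3}(1/\epsilon)$ was found for noisy population recovery on $\{0,1\}^d$ by Polyanskiy, Suresh and Wu (2017) and De, O'Donnell and Servedio (2020). They used duality and complex analysis, and theirs is the closest work in method. Estimating a support boundary from noisy data is also related (Goldenshluger and Tsybakov (2004), Brunel, Klusowski and Yang (2021)). Lower bounds by moment matching go back to Lepski, Nemirovski and Spokoiny (1999), and the damping of high-order interactions by coordinatewise noise is as in Mossel (2010). Corrected losses and scores are due to Stefanski (1989) and Nakamura (1990), and Huang and Wang (2001) used exponential weights for the logistic model. Our calibration argument follows Zhang (2004). The square-root saving in approximating an exponential is familiar from approximation theory (Sachdeva and Vishnoi (2014)).

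Section 2 treats binary responses and Section 3 treats other responses. Section 4 examines known covariate distributions, smooth covariate distributions and unbiased estimating equations. Section 5 lists what remains open. The regularity conditions and all proofs are in the Appendix.

## 2. Binary measurement error models

Let $X\in\mathbb R^p$ be the true covariate vector, and suppose that
$$\Pr(Y=1|X)=H(T),\qquad T=\alpha_0+\beta_0^{\mathrm T}X. \tag{2.1}$$
The link $H$ is a known distribution function. Condition (L) requires it to have a positive continuous density and exponential tails, as the logistic, probit and complementary log–log links do. We observe $n$ independent copies of $(W,Y)$, where $W$ is a surrogate of $X$. Write $\theta=(\alpha,\beta^{\mathrm T})^{\mathrm T}$, $\tilde X=(1,X^{\mathrm T})^{\mathrm T}$ and $\tilde W=(1,W^{\mathrm T})^{\mathrm T}$, and let $\|\cdot\|$ be the Euclidean norm.

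For an integer $s\ge2$ and $0<b\le1$, we assume
$$|\alpha_0|\le1,\qquad \|\beta_0\|^2\le s,\qquad \beta_{0j}=0\ \text{ or }\ b\le|\beta_{0j}|\le1\quad(1\le j\le p). \tag{2.2}$$
The upper bound 1 is a normalization, since a scale factor can be absorbed in $H$. Any $s$ coefficients may be non-zero, and at most $s/b^2$ are. For fixed $b$, therefore, $s$ measures sparsity.

Let $\mathcal M(p,s,b)$ consist of all parameters and covariate distributions that satisfy (2.2) and conditions (D1) and (D2). These conditions say that $X$ is sub-Gaussian, and that no covariate is nearly collinear with the others among subjects whose outcome is uncertain. They hold for well-conditioned centered normal designs, and for all distributions with densities within a constant factor of these.

Define $n^*(p,s,b)$ as the smallest $n$ for which some procedure returns exactly $\{j:\beta_{0j}\ne0\}$ with probability at least $2/3$ throughout $\mathcal M(p,s,b)$. The procedure may use $H$, $s$, $b$ and the error distribution. Put
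$$\ell=\log(e/b).$$
The letters $c$ and $C$ denote positive constants that depend only on the response model and on the constants in the conditions. A constant $C_b$ may also depend on $b$.

The lower bound uses condition (E1), under which the covariates are corrupted independently and a fixed fraction of information is lost. It covers normal, Laplace and $t$ errors, a fixed number of replicates with such errors, and values missing completely at random.

**Theorem 1.** *Under conditions* (L) *and* (E1), *for all $s\ge2$, $p\ge s+3$ and $0<b\le1$,*
$$n^*(p,s,b)\ge c\exp[c\{\ell+(s\ell^2)^{1/3}\}]\log(p-s+1).$$
*The bound holds even if exactly $s$ coefficients are non-zero, $s-1$ of them are known, and the remaining $p-s+1$ covariates are observed without error.*

In the construction behind Theorem 1, a change in one coefficient moves the boundary between the two outcomes. A bounded change in the covariate density then restores about $s^{1/3}$ moments within each outcome, and the measurement error hides what remains.

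For the upper bound we assume additive errors $W=X+U$ with a known cumulant generating function $\psi(\zeta)=\log E\exp(\zeta^{\mathrm T}U)$, as specified in condition (E2). Correlated normal errors are allowed, as are independent errors with exponential moments. Some covariates may be error-free.

Let $Y_y=I(Y=y)$ for $y=0,1$. Let $\Lambda_0$ and $\Lambda_1$ be entire functions that are convex on the real line; suitable ones are constructed in Lemma 3. We aim to minimize
$$R(\theta)=E\{Y_0\Lambda_0(\theta^{\mathrm T}\tilde X)+Y_1\Lambda_1(\theta^{\mathrm T}\tilde X)\}$$
over the convex set
$$\Theta=\{\theta:\ |\alpha|\le1,\ \|\beta\|_\infty\le1,\ \|\beta\|^2\le s,\ \|\beta\|_1\le s/b\},$$
which contains $\theta_0$. Define
$$\Gamma_y(z)=\sum_{m\ge0}\Lambda_y^{(m+1)}(0)z^{-m}. \tag{2.3}$$
Then $\Lambda_y'(t)$ is the constant term in the Laurent series of $\Gamma_y(z)e^{zt}$. It is thus an average of exponentials over a circle $|z|=r$, and exponentials can be corrected for additive error. With $z_l=r\exp(2\pi\mathrm il/J)$, we estimate the gradient of $R$ by
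$$S(\theta;W,Y)=\operatorname{Re}\frac1J\sum_{l=1}^J\sum_{y=0}^1Y_y\Gamma_y(z_l)\exp\{z_l\theta^{\mathrm T}\tilde W-\psi(z_l\beta)\}\begin{pmatrix}1\\ W-\nabla\psi(z_l\beta)\end{pmatrix}. \tag{2.4}$$

The procedure has two tuning parameters, the radius $r$ and an integer $V\ge8$, whose values are given in the proofs. Fix $0<\delta<1$, put $J=\lceil5\log_2V\rceil$ and start from $\theta^{(0)}=0$. For $i=1,\ldots,V^4$, do the following.

1. Take $\lceil8\log\{(p+1)V^4/\delta\}\rceil$ groups of $V^9$ unused observations. Average $S(\theta^{(i-1)};W,Y)$ within each group, and let $\hat g$ be the coordinatewise median of these averages.
2. Find $\vartheta\in\Theta$ that minimizes $\hat g^{\mathrm T}\vartheta$ to within $V^{-3}$.
3. Set $\theta^{(i)}=(1-V^{-3})\theta^{(i-1)}+V^{-3}\vartheta$.

Call the last iterate $\hat\theta$, and select the covariates with $|\hat\beta_j|>b/2$. This is the method of Frank and Wolfe (1956) with an estimated gradient. Step 2 is a second-order cone program. The running time is therefore polynomial in $n$ and $p$, counting evaluations of $\exp$, $\psi$, $\nabla\psi$ and $\Gamma_y$ as single operations.

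**Theorem 2.** *Under conditions* (L) *and* (E2), *the losses and tuning parameters can be chosen so that, throughout $\mathcal M(p,s,b)$, the procedure selects exactly the relevant covariates with probability at least $1-\delta$ whenever*
$$n\ge\exp(C_bs^{1/3})\log(2p/\delta).$$

**Theorem 3.** *If $H$ is logistic and condition* (E2) *holds, the conclusion of Theorem 2 holds whenever*
$$n\ge\exp[C\{\ell+(s\ell^2)^{1/3}\}]\log(2p/\delta),$$
*where $C$ does not depend on $b$.*

The cube root arises from a balance. On the circle $|z|=r$, our functions $\Gamma_y$ are bounded by $\exp(C_b/r)$, and the corrected exponentials have second moments bounded by $C\exp(Csr^2)$. The product is smallest when $r$ has order $s^{-1/3}$.

When both error conditions hold, $b$ is fixed and $p\ge2s+2$, Theorems 1 and 2 give
$$c\exp(cs^{1/3})\log p\le n^*(p,s,b)\le\exp(C_bs^{1/3})\log p. \tag{2.5}$$
Suppose that $\log p\le n^{1-a}$ for a fixed $a>0$. Consistent selection is then possible if $s$ is at most a small multiple of $(\log n)^3$, and impossible if $s$ is at least a large multiple of it. For the logistic link, Theorems 1 and 3 match in $b$ as well. For instance, when $b$ is a small negative power of $n$, the largest admissible $\|\beta_0\|^2$ has order $\log n$.

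## 3. Responses with more than two values

A binary outcome indicates only on which side of a transition region $T$ probably lies. Many other responses have values that confine $T$ to a bounded region, and this changes the answer.

Let the distribution of $Y$ given $X$ be a known function of $T=\alpha_0+\beta_0^{\mathrm T}X$. Choose disjoint sets $A_0$ and $A_1$ of response values, and put $q_y(t)=\Pr(Y\in A_y|T=t)$. Condition (B) asks that $q_0$ and $q_1$ decay exponentially in both directions, and that their ratio increase. The following models satisfy it.

| Model | $A_0$ | $A_1$ |
|---|---|---|
| Poisson regression with log link | $\{1\}$ | $\{2\}$ |
| Binomial regression with at least three trials and a link satisfying (L) | $\{1\}$ | $\{2\}$ |
| Proportional odds with at least four levels | second level | third level |
| Exponential durations with mean $e^T$ | $[1,2)$ | $[2,3)$ |
| $Y=f(T)+\varepsilon$ with normal $\varepsilon$ and continuous $f'\ge c$ | $[0,1)$ | $[1,2)$ |

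We apply the procedure of Section 2 with $Y_y=I(Y\in A_y)$.

**Theorem 4.** *Under conditions* (B) *and* (E2), *polynomial losses and tuning parameters can be chosen so that, throughout $\mathcal M(p,s,b)$, the procedure selects exactly the relevant covariates with probability at least $1-\delta$ whenever*
$$n\ge s^{C_b}\log(2p/\delta).$$

For these models $s$ and $\log p$ may both grow as powers of $n$. Theorem 4 does not assume that an unbiased estimating equation exists.

## 4. The role of the covariate distribution

We return to model (2.1) and ask what is responsible for (2.5).

### 4.1. Known distributions

**Proposition 1.** *Suppose that conditions* (L) *and* (E2) *hold and that the distribution of $X$ is known. Throughout $\mathcal M(p,s,b)$, exact selection with probability at least $1-\delta$ is possible once $n\ge Cs^3b^{-6}\log(2p/\delta)$.*

On the same class of models, then, the structural problem needs a polynomial sample size and the functional problem a stretched exponential one.

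### 4.2. Smooth distributions

One might hope to close this gap by assuming a smooth covariate density. Fix an integer $m\ge0$ and $0<\eta\le1/2$. Consider the part of $\mathcal M(p,s,b)$ in which $X_s,\ldots,X_p$ are independent random signs and, given them, $(X_1,\ldots,X_{s-1})$ has density $1+g$ with respect to the standard normal distribution. Require $g$ and its derivatives of order at most $m$ along unit vectors to be bounded by $\eta$.

**Theorem 5.** *Under conditions* (L) *and* (E1), *with $p\ge s+3$, exact selection with probability at least $2/3$ throughout this submodel requires*
$$n\ge c\exp\{cs^{1/(3m+3)}\}\log(p-s+1),$$
*where $c$ may also depend on $m$ and $\eta$.*

For $m=2$ and small $\eta$, these conditional densities are strongly log-concave.

### 4.3. Unbiased estimating equations

Take the logistic link and $U\sim N(0,\Sigma)$, with $\Sigma$ known and non-singular. Put $v=\beta_0^{\mathrm T}\Sigma\beta_0$ and $\Delta=W+Y\Sigma\beta_0$. Stefanski and Carroll (1987) showed that
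$$\Pr(Y=1|\Delta)=H(\alpha_0+\beta_0^{\mathrm T}\Delta-v/2).$$
They also showed that the efficient score is $\{Y-E(Y|\Delta)\}E(\tilde X|\Delta)$ when $X$ has an unspecified density.

**Proposition 2.** *Under condition* (D1), *every eigenvalue of the covariance matrix of this score is at most $C(1+v)e^{-v/8}$.*

Consequently every regular estimator has asymptotic variance at least $ce^{v/8}/\{(1+v)n\}$ in each coordinate. This applies to the oracle estimator of Ma and Li (2010). Its asymptotic standard errors are small only when $v=\mathrm O(\log n)$, while Theorem 2 selects correctly up to $v$ of order $(\log n)^3$. The information bound therefore does not describe the sample size needed for selection.

## 5. Discussion

Theorem 1 allows $p=s+3$. The obstruction thus comes from the accumulation of error over the relevant covariates, and it is present even when $p$ is a small power of $n$. Irrelevant covariates cost only the usual factor $\log p$.

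The bounds match in the order of the exponent, but not in its constant. When $\|\beta_0\|$ is bounded, Theorem 3 gives a power of $1/b$ without identifying the best power, and the exponent in Theorem 4 is likewise not optimized. The tuning constants were chosen to keep the proof short and are too conservative for practical use. For binary links other than the logistic, we have not determined the dependence on $b$. We have no matching upper bound for Theorem 5 when $m\ge1$. Ordinal responses with exactly three levels are covered by neither Theorem 1 nor Theorem 4.

## Appendix

Throughout, $K$ is a fixed constant that exceeds a sufficiently large absolute constant.

*Conditions on the covariates.* Let $\pi_T=\sup_t\Pr(|T-t|\le1)$.

(D1) $E\exp(u^{\mathrm T}X)\le K\exp(K\|u\|^2)$ for all $u\in\mathbb R^p$.

(D2) For all $u_0\in\mathbb R$ and $u\in\mathbb R^p$,
$$E[\min\{(u_0+u^{\mathrm T}X)^2,1\}I(|T|\le K)]\ge K^{-1}\pi_T\min(\|u\|_\infty^2,1).$$

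Condition (D1) gives $ET^2\le Cs$, and hence $\pi_T\ge cs^{-1/2}$.

Here is a sufficient condition for (D2). Suppose that each $X_j$ is a function of the other coordinates plus a symmetric variable $\xi_j$ independent of them. Suppose also that $\Pr(c\le|\xi_j|\le1)\ge c$ and $\Pr(|T-\beta_{0j}\xi_j|\le2)\ge\pi_T$. On the intersection of these two independent events, $|T|\le3$, and $|u_0+u^{\mathrm T}X|\ge c|u_j|$ for at least one of the two signs of $\xi_j$. This gives (D2). The argument covers centered normal designs whose covariance eigenvalues are bounded away from zero and infinity. Both conditions persist, with a larger $K$, when the density is multiplied by a function bounded away from zero and infinity.

*Conditions on the response.*

(L) $H$ is a distribution function with a positive continuous density, and $H(-t)+1-H(t)\le Ke^{-t/K}$ for $t\ge0$.

(B) The function $q=q_0+q_1$ is continuous, $0<q(t)\le Ke^{-|t|/K}$, and $q_1/q$ has a positive continuous derivative.

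*Conditions on the errors.*

(E1) Given $(X,Y)$, the $W_j$ are independent, and the distribution of $W_j$ depends only on $X_j$. There is $\rho<1$ such that, for $j\le s-1$ and $X_j\sim N(0,1)$,
$$\operatorname{var}[E\{f(X_j)|W_j\}]\le\rho^2\operatorname{var}\{f(X_j)\}$$
for all square integrable $f$.

(E2) $W=X+U$, with $U$ independent of $(X,Y)$. On $\{\zeta\in\mathbb C^p:\|\zeta\|_\infty\le1/K\}$ we have $E\exp(\zeta^{\mathrm T}U)=\exp\{\psi(\zeta)\}$, where $\psi$ is known and holomorphic and $|\psi(\zeta)|\le K\|\zeta\|^2$.

For additive $N(0,\sigma^2)$ errors, (E1) holds with $\rho^2=1/(1+\sigma^2)$. If the error density is at least $\epsilon$ times this normal density, revealing the mixture component shows that we may take $1-\rho^2=\epsilon\sigma^2/(1+\sigma^2)$. The same argument covers replicates and missing values.

*Lemmas for Theorems 1 and 5.* Let $N=s-1$, let $X_1,\ldots,X_N$ be independent standard normal variables, and put $T_0=X_1+\cdots+X_N$. Write $H_\pm(t)=H(t\pm b)$. For a function $h$, define
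$$D_1=(1+h)H_+-H_-,\qquad D_0=(1+h)(1-H_+)-(1-H_-).$$

**Lemma 1.** *There is $c_1\in(0,1/2]$ with the following property. Let $1\le k\le c_1N$ be an integer and $\omega=(k^3/N)^{1/2}$. Then there is a smooth function $h$ with*
$$\sup_t|h^{(j)}(t)|\le C_j\,b\,\omega^{j+1}e^{C\omega},\qquad j=0,1,\ldots, \tag{A.1}$$
*such that $E\{D_y(T_0)f(T_0)\}=0$ for $y=0,1$ and every polynomial $f$ of degree at most $k$.*

**Proof.** For a pair $f=(f_0,f_1)$ of real polynomials of degree at most $k$, put
$$F=H_+f_1+(1-H_+)f_0,\qquad \lambda(f)=-E\{(H_+-H_-)(f_1-f_0)\}.$$
Here and below, functions under an expectation are evaluated at $T_0$. We need $E(hF)=\lambda(f)$ for all $f$.

Let $a=(Nk)^{1/2}$, so that $\omega=k^2/a$. Let $a_0=C'(1+\omega)$, where $C'\ge1$ is chosen below. Since $a/\omega=N/k\ge1/c_1$ and $a\ge c_1^{-1/2}$, we may then choose $c_1$ so that $a_0\le a/2$. Put
$$\Pi(t)=\{1-t^2/(2a^2)\}^k,\qquad M_1=\max_{[a_0,a]}|f_1\Pi|,\qquad M_0=\max_{[-a,-a_0]}|f_0\Pi|.$$

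We first show that, with an absolute constant $C$,
$$|f_y(z)|\le M_y\exp[C\{\omega(|z|+a_0)\}^{1/2}],\qquad z\in\mathbb C. \tag{A.2}$$
By Bernstein's inequality (Borwein and Erdélyi (1995)), a polynomial of degree $d$ bounded by 1 on $[-1,1]$ is bounded at $w\in\mathbb C$ by
$$\max_\pm|w\pm(w^2-1)^{1/2}|^d\le\exp\{d(2|w+1|)^{1/2}\}.$$
The polynomial $f_y\Pi$ has degree at most $3k$, so rescaling gives (A.2) for $f_y\Pi$. For $|z|\le a$,
$$|\Pi(z)|\ge\exp(-k|z|^2/a^2)\ge\exp\{-(\omega|z|)^{1/2}\},$$
which gives (A.2) on this disc. Outside the disc, use $|f_y(z)|\le(|z|/a)^k\max_{|w|=a}|f_y(w)|$ and $k\log(|z|/a)\le2(\omega|z|)^{1/2}$.

Fix a smooth non-zero function $\chi$ with support in $[0,1]$ and values in $[0,1]$, and let $d_0=1/(72\omega)$. Let $\mathcal G$ consist of the functions
$$g(t)=\chi\{(t-t_0)/d_0\}\,\Pi(t)\exp\{t^2/(2N)\}$$
for which $[t_0,t_0+d_0]$ lies in $[a_0,a]$ or in $[-a,-a_0]$. The last two factors have product $\exp\{k\nu(t/a)\}$, where $\nu(x)=\log(1-x^2/2)+x^2/2$ is smooth and non-positive on $[-1,1]$. As $k/a\le\omega$, it follows that $|g^{(j)}|\le C_j\omega^j$.

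By Markov's inequality for polynomials, $|(f_1\Pi)'|\le36\omega M_1$ on $[a_0,a]$. Hence $f_1\Pi$ has constant sign and modulus at least $M_1/2$ on some subinterval of length $d_0$. For $t\ge a_0$, condition (L) and (A.2) give
$$|F-f_1|=(1-H_+)|f_0-f_1|\le K\exp\{-t/K+C(2\omega t)^{1/2}\}(M_0+M_1)\le(M_0+M_1)/8,$$
provided that $C'$ is large enough. The function $g\in\mathcal G$ belonging to that subinterval therefore satisfies
$$|E(gF)|\ge\frac{d_0\int\chi}{(2\pi N)^{1/2}}\Big(\frac{M_1}2-\frac{M_0+M_1}8\Big).$$
On $[-a,-a_0]$ we have $|F-f_0|=H_+|f_1-f_0|$, and the same argument gives this bound with $M_0$ and $M_1$ interchanged. Adding the two bounds yields
$$M_0+M_1\le C\omega N^{1/2}\sup_{g\in\mathcal G}|E(gF)|. \tag{A.3}$$

The exponent in (A.2) is at most $|z|/(2K)+C(1+\omega)$. By Fubini's theorem and (L), $\int(H_+-H_-)e^{|t|/(2K)}\,\mathrm dt\le Cb$. The density of $T_0$ is at most $N^{-1/2}$. Thus (A.2) and (A.3) imply
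$$|\lambda(f)|\le Cb\omega e^{C\omega}\sup_{g\in\mathcal G}|E(gF)|\qquad\text{for all }f.$$
The functionals $f\mapsto\pm E(gF)$, $g\in\mathcal G$, form a compact subset of a finite-dimensional space. By the separating hyperplane theorem, $\lambda$ lies in $Cb\omega e^{C\omega}$ times their convex hull. The corresponding finite combination of members of $\mathcal G$ is the required $h$. □

**Lemma 2.** *Suppose that* (E1) *holds and $1\le k\le N/2$. If $D(T_0)$ is square integrable and orthogonal to all polynomials in $T_0$ of degree at most $k$, then*
$$E\big([E\{D(T_0)|W_1,\ldots,W_N\}]^2\big)\le\{(1+\rho^2)/2\}^kE\{D(T_0)^2\}.$$

**Proof.** Let $\mathrm h_m$ be the orthonormal Hermite polynomials. Then $D(T_0)=\sum_{m>k}d_m\mathrm h_m(T_0/\sqrt N)$, and
$$\mathrm h_m(T_0/\sqrt N)=\sum_{m_1+\cdots+m_N=m}\Big(\frac{m!}{m_1!\cdots m_N!\,N^m}\Big)^{1/2}\prod_{i=1}^N\mathrm h_{m_i}(X_i).$$
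Group the terms of $D(T_0)$ according to the set $A=\{i:m_i>0\}$. The conditional expectation is a tensor product of operators, each of which fixes constants and maps centered functions to centered functions with norm at most $\rho$. Hence the images of the groups are orthogonal, and the norm of group $A$ is multiplied by at most $\rho^{|A|}$.

The left side in the lemma is therefore at most $\sum_{m>k}d_m^2E(\rho^{2O_m})$, where $O_m$ is the number of occupied cells when $m$ balls are thrown uniformly into $N$ cells. Each of the first $k$ balls finds an empty cell with conditional probability at least $1/2$. Thus $E(\rho^{2O_m})\le\{(1+\rho^2)/2\}^k$. □

**Proof of Theorem 1.** Take $k=\lfloor c_2\min\{N,(N\ell^2)^{1/3}\}\rfloor$ with $c_2\le c_1$. Let $h$ be given by Lemma 1 if $k\ge1$, and let $h=0$ otherwise. Since $\omega\le c_2^{3/2}\ell$ and $b=e^{1-\ell}$, (A.1) gives $|h|\le e^{-\ell/2}/2$ when $c_2$ is small enough. Also $Eh(T_0)=0$, because $h=D_0+D_1$.

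For $j=s,\ldots,p$, define model $j$ as follows. The covariates $X_s,\ldots,X_p$ are independent random signs. Given them, $(X_1,\ldots,X_N)$ has density $1+h(x_1+\cdots+x_N)I(X_j=1)$ with respect to the standard normal distribution. The linear predictor is $X_1+\cdots+X_N+bX_j$.

With $h=0$, condition (D1) and the sufficient condition for (D2) hold with $\xi_i=X_i$. The change of density lies in $[1/2,3/2]$. Hence all these models belong to $\mathcal M(p,s,b)$. We let the procedure observe $X_s,\ldots,X_p$, from which it can simulate their surrogates.

Let $P_\pm$ be the distribution of $(W_1,\ldots,W_N,Y)$ in model $j$ given $X_j=\pm1$. It does not depend on $j$. On $\{Y=y\}$, the difference $P_+-P_-$ has density $E\{D_y(T_0)|W_1,\ldots,W_N\}$ with respect to the distribution of $(W_1,\ldots,W_N)$ under standard normal covariates. Moreover $E(D_y^2)\le Ce^{-\ell}$, since $E\{(H_+-H_-)^2\}\le E(H_+-H_-)\le2b$. Lemma 2, or Jensen's inequality if $k=0$, gives
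$$\|P_+-P_-\|_1\le C\exp(-\ell/2-ck).$$

Let $\bar P$ be the product of $(P_++P_-)/2$ and the distribution of the signs. One observation from model $j$ has density $1+X_j\varphi$ with respect to $\bar P$, where $\varphi=\mathrm d(P_+-P_-)/\mathrm d(P_++P_-)$ and $|\varphi|\le1$. Its Kullback–Leibler divergence from $\bar P$ is at most $\int\varphi^2\,\mathrm d\bar P\le\|P_+-P_-\|_1/2$.

The $p-s+1\ge4$ models have distinct sets of relevant covariates. By Fano's inequality, success probability $2/3$ requires
$$Cn\exp(-\ell/2-ck)\ge\tfrac23\log(p-s+1)-\log2\ge\tfrac16\log(p-s+1).$$
Finally, if $N\le(N\ell^2)^{1/3}$ then $(N\ell^2)^{1/3}\le\ell$. So in all cases $\ell+k\ge c\{\ell+(s\ell^2)^{1/3}\}$. □

**Proof of Theorem 5.** Use the same construction with $k=\lfloor c_2N^{1/(3m+3)}\rfloor$. If $k\ge1$, then $\omega\le1$. By (A.1), the derivatives of order $j\le m$ of $h(x_1+\cdots+x_N)$ along unit vectors are bounded by
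$$C_j\omega^{j+1}N^{j/2}=C_jk^{3(j+1)/2}N^{-1/2}\le C_jc_2^{3/2}.$$
This is at most $\eta$ for small $c_2$. As $|D_y|\le2$, Lemma 2 gives $\|P_+-P_-\|_1\le Ce^{-ck}$, and Fano's inequality completes the proof. □

*Lemmas for Theorems 2–4.* In the binary model put $q_1=H$ and $q_0=1-H$. In either model let
$$Q(t,u)=q_0(u)\Lambda_0(t)+q_1(u)\Lambda_1(t),$$
so that $R(\theta)=EQ(\theta^{\mathrm T}\tilde X,T)$. Call the losses *$\epsilon$-calibrated* if, for all real $t$ and $u$,
$$Q(t,u)-Q(u,u)\ge c_0\min\{(t-u)^2,1\}I(|u|\le K)-\kappa(u), \tag{A.4}$$
where $\kappa\ge0$ and $\sum_{i\in\mathbb Z}\sup_{[i,i+1]}\kappa\le\epsilon$. The constant $c_0\in(0,1]$ may depend on the response model and on $K$, but not on $\epsilon$.

**Lemma 3.** *Under condition* (L), *for each $0<\epsilon<1$ there are $L\ge1$ and $\epsilon$-calibrated entire losses, convex on the real line, such that*
$$|\Lambda_y(z)|\le\exp\{L+(L|z|)^{1/2}\},\qquad z\in\mathbb C. \tag{A.5}$$
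*For the logistic link, one can take $L\le C\log(e/\epsilon)$.*

**Proof.** For $D\ge1$, let $\chi_D$ be a smooth even function with values in $[0,1]$ that equals 1 on $[-D,D]$ and vanishes outside $[-D-1,D+1]$. Choose it with derivatives bounded uniformly in $D$. For $\xi\sim N(0,1)$, define the entire function
$$\phi_D(z)=E[\cos\{\xi(2z)^{1/2}\}\chi_D(\xi)].$$
Without the cutoff, this expectation equals $e^{-z}$. We have
$$\begin{aligned}
|\phi_D(z)|&\le\exp\{(D+1)(2|z|)^{1/2}\},&&z\in\mathbb C,\\
0\le\phi_D(x)&\le e^{-x},&&x\le0,\\
|\phi_D(x)-e^{-x}|&\le Ce^{-D^2/4}(1+x)^{-4},&&x\ge0.
\end{aligned}\tag{A.6}$$
The second line holds because the cosine is then a hyperbolic cosine. The third follows from eight integrations by parts in $E[\cos\{\xi(2x)^{1/2}\}\{1-\chi_D(\xi)\}]$. Also $\phi_D(x)\to e^{-x}$ for every real $x$ as $D\to\infty$.

We shall build non-negative convex losses that approximate exactly calibrated ones, whose conditional risk we denote by $Q_*$. For every $A$ there will be $c_A>0$ such that
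$$Q_*(t,u)-Q_*(u,u)\ge c_A(t-u)^2\qquad\text{for }|u|\le A,\ |t-u|\le1.$$
Suppose that $A\ge K$ and that $|Q-Q_*|\le\eta'\le c_A/4$ for $|u|\le A$ and $|t|\le A+1$. Then (A.4) holds with $c_0=\min(c_K/2,1)$ and
$$\kappa(u)=2\eta'I(|u|\le A)+Q(u,u)I(|u|>A). \tag{A.7}$$
For $|u|\le A$ and $|t-u|\le1$, this is immediate. At $|t-u|=1$, the increment $Q(t,u)-Q(u,u)$ is positive, and it is at least $c_K/2$ if $|u|\le K$, since we may take $c_A\le c_K$. Convexity extends these bounds to $|t-u|\ge1$. For $|u|>A$, use $Q\ge0$.

*General link.* The exact losses are
$$\Lambda_1^*(t)=\int(x-t)_+H'(x)\,\mathrm dx,\qquad\Lambda_0^*(t)=\int(t-x)_+H'(x)\,\mathrm dx.$$
They satisfy $\partial Q_*(t,u)/\partial t=H(t)-H(u)$, so we may take $c_A=\min_{|t|\le A+1}H'(t)/2$. Also $Q_*(u,u)\le C(1+|u|)e^{-|u|/K}$.

Let $w(x)=e^{x/(2K)}$ for $x<0$ and $w(x)=(1+x)^3$ for $x\ge0$. The functions $e^{-\lambda x}$ with $0<\lambda<1/(4K)$ span a dense subspace of $L^2(w)$. Indeed, if $f$ is orthogonal to all of them, the two-sided Laplace transform of $fw$ vanishes on an interval and hence on a strip, so that $f=0$. By (A.6) and dominated convergence, $\phi_D(\lambda x)\to e^{-\lambda x}$ in $L^2(w)$.

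Since $(H')^{1/2}\in L^2(w)$, for any $0<\eta\le1$ there is a finite real combination $f$ of functions $\phi_D(\lambda\,\cdot)$ with $\int|f^2-H'|w\le\eta$. Set
$$\Lambda_1(t)=\int(x-t)_+f(x)^2\,\mathrm dx. \tag{A.8}$$
This function is non-negative and has second derivative $f^2$. It is therefore convex and extends to an entire function, which satisfies (A.5) for some $L$. Furthermore,
$$|\Lambda_1(t)-\Lambda_1^*(t)|\le\eta\sup_x\frac{(x-t)_+}{w(x)}\le\begin{cases}\eta(1+t)^{-2},&t\ge0,\\ C\eta e^{|t|/(2K)},&t<0.\end{cases}$$
Construct $\Lambda_0$ in the same way after reflection. By (L), $Q(u,u)\le C(1+|u|)^{-2}$, with $C$ free of $\eta$. Choosing first $A$ large and then $\eta$ small in (A.7) gives $\epsilon$-calibration.

*Logistic link.* Now take $\Lambda_1^*(t)=e^{-t/2}$ and $\Lambda_0^*(t)=e^{t/2}$. Then $Q_*(t,u)=\cosh\{(t-u)/2\}/\cosh(u/2)$, and we may take $c_A=e^{-A/2}/8$. With $B=A+1$ and $D=4B^{1/2}$, let
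$$f(x)=\tfrac12e^{B/4}\phi_D\{(x+B)/4\}.$$
Define $\Lambda_1$ by (A.8) and put $\Lambda_0(t)=\Lambda_1(-t)$. By (A.6), $f(x)^2\le e^{-x/2}/4$ for $x\le-B$, while
$$|f(x)^2-e^{-x/2}/4|\le Ce^{-3A}(1+x+B)^{-4},\qquad x\ge-B.$$
It follows that $|\Lambda_1(t)-e^{-t/2}|\le Ce^{-3A}(1+t+B)^{-2}$ for $t\ge-B$, and that $\Lambda_1(t)\le Ce^{-t/2}$ for $t\le0$. Thus we may take $\eta'=Ce^{-3A}$, which is at most $c_A/4$ for large $A$. Also
$$Q(u,u)\le Ce^{-|u|/2}+Ce^{-3A}(1+|u|)^{-2}.$$
By (A.7), the losses are $Ce^{-A/2}$-calibrated, so $A=C\log(e/\epsilon)$ suffices. Finally, $|f(z)|\le\exp\{CA+C(A|z|)^{1/2}\}$ by (A.6), and $\Lambda_1(0)$ and $\Lambda_1'(0)$ are bounded. Integrating $f^2$ twice gives (A.5) with $L=CA$. □

**Lemma 4.** *Assume* (E2) *and let $0<r\le1/(4K)$. Suppose that the losses are entire, convex on the real line and $\epsilon$-calibrated with $\epsilon=c_0b^2/(18K)$. Suppose that* (2.3) *converges for $z\ne0$ and that, for some $G\ge1$, $|\Lambda_y(0)|\le G$ and $|\Gamma_y(z)|\le G$ on $r/2\le|z|\le2r$. Take*
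$$V=\lceil(Gs/b)^C\exp(Csr^2)\rceil$$
*with $C$ large enough. Then the procedure uses at most $V^{16}\log(2p/\delta)$ observations and, throughout $\mathcal M(p,s,b)$, selects correctly with probability at least $1-\delta$.*

**Proof.** The count of observations follows from the description of the procedure.

The derivative $\Lambda_y'(t)$ is the mean of $\Gamma_y(z)e^{zt}$ over $|z|=r$. Hence $|\Lambda_y'(t)|$ and $|\Lambda_y''(t)|$ are at most $Ge^{r|t|}$, and $|\Lambda_y(t)|\le G(1+|t|)e^{r|t|}$. The mean over the points $z_l$ retains the Laurent terms whose index is a multiple of $J$. Cauchy's estimates on the circles of radii $r/2$ and $2r$ therefore give
$$\Big|\frac1J\sum_{l=1}^J\Gamma_y(z_l)e^{z_lt}-\Lambda_y'(t)\Big|\le2^{2-J}Ge^{2r|t|}. \tag{A.9}$$
Since $E(Ue^{\zeta^{\mathrm T}U})=\nabla\psi(\zeta)e^{\psi(\zeta)}$,
$$E\{S(\theta;W,Y)|X,Y\}=\operatorname{Re}\frac1J\sum_{l,y}Y_y\Gamma_y(z_l)\exp(z_l\theta^{\mathrm T}\tilde X)\tilde X. \tag{A.10}$$

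Let $\theta\in\Theta$. By (D1) and (E2), the expectations of $\exp(4r|\theta^{\mathrm T}\tilde X|)$ and $\exp(4r|\theta^{\mathrm T}\tilde W|)$ are at most $C\exp(Csr^2)$. The fourth moments of $X_j$ and $W_j$ are bounded, and that of $\theta^{\mathrm T}\tilde X$ is at most $Cs^2$. Also $|\psi(z_l\beta)|\le Ksr^2$, and Cauchy's estimate gives $\|\nabla\psi(z_l\beta)\|_\infty\le C(1+sr^2)$.

Combining these facts with (A.9), (A.10) and Hölder's inequality, we obtain the following for all $\theta,\theta',\theta''\in\Theta$, once the constant in $V$ is large enough:
$$\|ES(\theta;W,Y)-\nabla R(\theta)\|_\infty\le2^{-J}V\le V^{-4},\qquad\max_j\operatorname{var}\{S_j(\theta;W,Y)\}\le V,$$
$$(\theta'-\theta'')^{\mathrm T}\nabla^2R(\theta)(\theta'-\theta'')\le V,\qquad R(0)-R(\theta_0)\le V,\qquad\|\theta'-\theta''\|_1\le V.$$
Since $\pi_T\ge cs^{-1/2}$, we may also assume that $1/V\le\pi_T\epsilon$.

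Condition on the earlier steps. By Chebyshev's inequality, a coordinate of a group average is within $2V^{-4}$ of its mean with probability at least $3/4$. Hoeffding's inequality and a union bound show that, with probability at least $1-\delta$,
$$\|\hat g-\nabla R(\theta^{(i-1)})\|_\infty\le3V^{-4}$$
at every step. On this event $\nabla R(\theta^{(i-1)})^{\mathrm T}(\vartheta-\theta_0)\le4V^{-3}$. Writing $e_i=R(\theta^{(i)})-R(\theta_0)$, we find by Taylor's theorem and convexity that
$$e_i\le(1-V^{-3})e_{i-1}+V^{-3}(4V^{-3}+V^{-2}/2).$$
After $V^4$ steps,
$$R(\hat\theta)-R(\theta_0)\le Ve^{-V}+4V^{-3}+V^{-2}/2\le1/V\le\pi_T\epsilon.$$
On the other hand, $E\kappa(T)\le\pi_T\epsilon$, so (A.4) and (D2) give
$$R(\hat\theta)-R(\theta_0)\ge c_0K^{-1}\pi_T\min(\|\hat\beta-\beta_0\|_\infty^2,1)-\pi_T\epsilon.$$
Hence $\|\hat\beta-\beta_0\|_\infty\le b/3$, and thresholding at $b/2$ selects correctly. □

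**Proof of Theorems 2 and 3.** Take the losses of Lemma 3 with $\epsilon=c_0b^2/(18K)$. For $m\ge1$, (A.5) and Cauchy's estimate on the circle of radius $m^2/L$ give
$$|\Lambda_y^{(m)}(0)|\le m!\,e^{L+m}(L/m^2)^m\le e^L(eL)^m/m!.$$
Thus (2.3) converges for $z\ne0$, and $|\Gamma_y(z)|\le|z|\exp(L+eL/|z|)$. Lemma 4 applies with
$$r=\min\{1/(4K),(L/s)^{1/3}\},\qquad G=\exp(7L/r).$$
Then
$$\log V\le C(L/r+sr^2+\log s+\ell)\le C\{L+\ell+(sL^2)^{1/3}\}.$$
In general $L$ depends only on $H$, $K$ and $b$, which proves Theorem 2. For the logistic link $L\le C\ell$, which proves Theorem 3. □

**Proof of Theorem 4.** Write $H=q_1/q$ and $\Phi_*(t)=\int_0^tH$. Let $0<\eta_0<1$, $A=K+1+1/\eta_0$ and $\eta=\eta_0e^{-A/(2K)}/(2K)$. Polynomials are dense in $L^2(e^{-|t|/(2K)}\,\mathrm dt)$, because this measure has an exponential moment. So there is a real polynomial $f$ with
$$\int|f^2-H'-2\eta_0|\,e^{-|t|/(2K)}\,\mathrm dt\le\eta.$$
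Let $\Phi$ be the convex polynomial with $\Phi''=f^2$, $\Phi'(0)=H(0)$ and $\Phi(0)=0$. Then
$$|\Phi'(t)-H(t)-2\eta_0t|\le\eta e^{|t|/(2K)},\qquad|\Phi(t)-\Phi_*(t)-\eta_0t^2|\le2K\eta e^{|t|/(2K)}.$$
Take $\Lambda_0=\Phi$ and $\Lambda_1(t)=\Phi(t)-t$, so that $Q(t,u)=q(u)\{\Phi(t)-H(u)t\}$.

We have $\Phi'(A)\ge1$ and $\Phi'(-A)\le0$. Hence $Q(t,u)\ge Q(\bar t,u)$, where $\bar t$ is the point of $[-A,A]$ nearest to $t$. It follows that
$$Q(t,u)-Q(u,u)\ge q(u)\int_u^{\bar t}\{H(x)-H(u)\}\,\mathrm dx-\eta_0q(u)\{1+u^2+e^{|u|/(2K)}\}.$$
The first term is non-negative, and it is at least $c_0\min\{(t-u)^2,1\}$ when $|u|\le K$. By (B), the losses are $C\eta_0$-calibrated. Choose $\eta_0$ so that $C\eta_0\le c_0b^2/(18K)$.

The polynomials $\Lambda_y$ do not depend on $s$ or $p$, and each $\Gamma_y$ is a polynomial in $1/z$. Lemma 4 applies with $r=1/(4K\sqrt s)$ and $G=s^{C_b}$, which proves the theorem. □

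**Proof of Proposition 1.** Let $\Phi_*(t)=\int_0^tH$ and
$$R_*(\theta)=E\Phi_*(\theta^{\mathrm T}\tilde X)-\theta^{\mathrm T}E(Y\tilde X).$$
By (L) and (D2),
$$R_*(\theta)-R_*(\theta_0)=E\int_T^{\theta^{\mathrm T}\tilde X}\{H(x)-H(T)\}\,\mathrm dx\ge cs^{-1/2}\min(\|\beta-\beta_0\|_\infty^2,1).$$
The first term of $R_*$ is known. Condition (E2) implies $EU=0$, so $E(Y\tilde X)=E(Y\tilde W)$. Replace this vector by its sample mean, and let $\hat\theta$ minimize the resulting function over $\Theta$. By Bernstein's inequality for sub-exponential variables, with probability at least $1-\delta$,
$$R_*(\hat\theta)-R_*(\theta_0)\le C(s/b)\{\log(2p/\delta)/n\}^{1/2}.$$
For the stated $n$ this forces $\|\hat\beta-\beta_0\|_\infty\le b/3$, and we threshold at $b/2$. □

**Proof of Proposition 2.** The conditional log odds of $Y=1$ given $\Delta$ are
$$\tau=T+\beta_0^{\mathrm T}U+(Y-1/2)v.$$
Compute $E\exp\{-(2Y-1)\tau/2\}$ in two ways, conditioning first on $\Delta$ and then on $X$. This gives
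$$E\operatorname{sech}(\tau/2)=e^{-v/8}E\operatorname{sech}(T/2)\le e^{-v/8}.$$
As $\operatorname{var}(Y|\Delta)=\operatorname{sech}^2(\tau/2)/4$, we have $E\operatorname{var}(Y|\Delta)\le e^{-v/8}$.

By Jensen's inequality, the variance of the score along a unit vector $u$ is at most $E\{\operatorname{var}(Y|\Delta)(u^{\mathrm T}\tilde X)^2\}$. The event $(u^{\mathrm T}\tilde X)^2\le C(1+v)$ contributes at most $C(1+v)e^{-v/8}$. By (D1), its complement contributes at most $Ce^{-v/8}$ when $C$ is large enough. □
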